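\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktocpage=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\setlist[enumerate]{leftmargin=*}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Spec}{Spec}
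\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}


\begin{document}

\title{On Grauert--Riemenschneider vanishing for $F$-pure threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every positive characteristic, the higher direct images of the canonical sheaf of a resolution of a normal $F$-pure threefold. They vanish whenever the characteristic is odd, which settles the cases $p=3$ and $p=5$ left open by Kawakami. The main step is to show that a three-dimensional $F$-pure local ring of klt type is Cohen--Macaulay in odd characteristic, even if its residue field is imperfect.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a perfect field and let $\pi\colon X\to Y$ be a resolution of a normal $k$-variety. In characteristic zero, the theorem of Grauert and Riemenschneider says that $R^i\pi_*\omega_X=0$ for $i>0$. In characteristic $p>0$ this remains true for surfaces, but a cone over a surface violating Kodaira vanishing can violate it in dimension three. Smooth projective varieties with a Frobenius splitting do satisfy Kodaira vanishing. One may therefore hope to recover the theorem when $Y$ is \emph{$F$-pure}, which means that $\cO_Y\to F_*\cO_Y$ splits locally. The purpose of this paper is to decide exactly when this hope is justified for threefolds.

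Much is known for threefolds with klt singularities. For $p>5$ they are Cohen--Macaulay and satisfy Grauert--Riemenschneider vanishing \cite{ABL,BK}. For $p=2,3,5$ they need not be Cohen--Macaulay \cite{CT,Ber,ABL}, even when they are terminal \cite{Tot19,Tot24}, and the vanishing can fail \cite{BBK}. Baudin, Kawakami and R\"osler \cite{BKR} showed that it holds in every characteristic for Cohen--Macaulay threefolds of klt type, and in particular for strongly $F$-regular threefolds.

An $F$-pure threefold need be neither klt nor Cohen--Macaulay. Nevertheless, Kawakami \cite[Theorem A]{Kaw} proved the vanishing for all normal $F$-pure threefolds when $p>5$, by reducing to the klt case. In characteristic $2$, Totaro's terminal threefold $\mathbb{G}_m^3/\{\pm1\}$ is an $F$-pure counterexample, see \cite{Tot19}, \cite{BBK} and \cite[\S 3.5]{Kaw}. Kawakami left open whether the bound $p>5$ is optimal. This leads to the following questions.
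\begin{enumerate}
\item For which $p$ does every normal $F$-pure threefold satisfy Grauert--Riemenschneider vanishing?
\item For the remaining $p$, at which points does the vanishing fail, and by how much?
\item Does $F$-purity force a three-dimensional klt singularity to be Cohen--Macaulay in the characteristics where the klt condition alone does not?
\end{enumerate}

\subsection*{The main theorems}
Our first result answers questions (1) and (2).

\begin{theorem}[see \S\ref{sec:general}]\label{thm:A}
Let $Y$ be a normal $F$-pure threefold over a perfect field of characteristic $p>0$, and let $\pi\colon X\to Y$ be a resolution.
\begin{enumerate}
\item If $p$ is odd, then $R^i\pi_*\omega_X=0$ for all $i>0$.
\item If $p=2$, then $R^i\pi_*\omega_X=0$ for all $i>1$, and
\[
R^1\pi_*\omega_X\simeq\bigoplus_{P}k(P),
\]
where $P$ runs over the closed points at which $Y$ is of klt type but not Cohen--Macaulay. At each such point $K_Y$ is Cartier and $Y$ is canonical.
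\end{enumerate}
\end{theorem}

It is deduced from a local statement, which answers question (3).

\begin{theorem}[see Theorem \ref{thm:local}]\label{thm:B}
Let $(R,\fm)$ be a three-dimensional $F$-finite normal local ring of characteristic $p$ which is $F$-pure and of klt type.
\begin{enumerate}
\item If $p$ is odd, then $R$ is Cohen--Macaulay.
\item If $p=2$, then $H^2_\fm(R)$ has length at most one, and it vanishes unless $R$ is quasi-Gorenstein.
\end{enumerate}
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item By Totaro's example, the exception in characteristic $2$ occurs in both theorems.
\item The proof in \cite{Kaw} uses that all klt threefolds satisfy Grauert--Riemenschneider vanishing when $p>5$. This is false for $p=3,5$. We keep Kawakami's reduction to the klt case and replace that input by Theorem \ref{thm:B}, which is the new ingredient.
\item The proof of Theorem \ref{thm:B} treats all primes at once. It uses resolution of singularities, but neither the minimal model program nor the classification of log del Pezzo surfaces. The residue field may be imperfect, and $K_R$ need not be $\QQ$-Cartier.
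\end{enumerate}
\end{remark}

\subsection*{Further applications}
Since imperfect residue fields are allowed, we may localize a variety of any dimension at a point of codimension three. This gives the following.

\begin{corollary}\label{cor:codim}
An $F$-pure variety of klt type over a perfect field of odd characteristic is Cohen--Macaulay outside a closed subset of codimension at least four.
\end{corollary}

For $p=3,5$ the codimension cannot be improved, see Example \ref{ex:four}. We also obtain a restriction on the local fundamental group.

\begin{corollary}[see Corollary \ref{cor:pi1}]
Let $R$ be as in Theorem \ref{thm:B} and strictly henselian. The degree of a connected Galois \'etale cover of its punctured spectrum is prime to $p$ if $p$ is odd, and is not divisible by $4$ if $p=2$.
\end{corollary}

Finally, in \S\ref{sec:further} we prove Kodaira vanishing for anti-ample Weil divisors on Frobenius split threefolds of klt type, and Steenbrink vanishing for $F$-pure threefolds, both in every odd characteristic. The latter is due to Kawakami for $p>5$.

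\subsection*{Outline of the proof of Theorem \ref{thm:B}}
We may assume that $R$ is strictly henselian. Let $U$ be its punctured spectrum and let $X$ be a resolution. The idea is that, in degrees at most two, the mod $p$ \'etale cohomology of $U$ behaves like that of a compact topological surface. The klt condition makes the first homology finite, and the only compact surface whose first homology is finite and nonzero is the real projective plane.
\begin{enumerate}
\item By $F$-purity, the length of $H^2_\fm(R)$ equals $\dim H^1(U,\FF_p)$. Moreover $\dim H^2(U,\FF_p)\le1$, and equality forces $R$ to be quasi-Gorenstein (Proposition \ref{prop:untwisted}).
\item A Frobenius splitting defines a tame cyclic cover $U^\sharp\to U$, which plays the role of the orientation cover. Every nonzero $\alpha\in H^1(U,\FF_p)$ has a partner $\beta$ on $U^\sharp$ such that $\alpha\cup\beta$ spans a one-dimensional eigenspace of $H^2$ (Proposition \ref{prop:twisted}). If $R$ is of klt type, the splitting can be chosen so that $\alpha$ and $\beta$ do not both extend to a resolution (Proposition \ref{prop:isotropic}).
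\item Wild ramification along exceptional divisors is bounded, uniformly over all \'etale covers of a resolution (Theorem \ref{thm:bound}). Here we use Kato's refined Swan conductor \cite{Kato}.
\item Together, (2) and (3) show that some finite \'etale cover of $X$ has no nontrivial $\ZZ/p$-torsor (Proposition \ref{prop:tower}). It follows that $H^1(U,\QQ_p/\ZZ_p)$ is finite, and so $\dim H^1(U,\FF_p)\le\dim H^2(U,\FF_p)$.
\item Hence, if $R$ is not Cohen--Macaulay, then it is quasi-Gorenstein and $H^1(U,\FF_p)$ is spanned by one class $\alpha$. Duality gives $\alpha\cup\alpha\ne0$, which is possible only for $p=2$.
\end{enumerate}

\section{Frobenius splittings and klt pairs}

In this section we fix our conventions and recall the divisor attached to a Frobenius splitting. We then show that, on a ring of klt type, this divisor can be chosen to be a klt boundary, and we construct the associated cyclic cover.

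\subsection{Conventions}
All rings are Noetherian, $F$-finite and of characteristic $p$. Such rings are excellent \cite{Kunz} and have dualizing complexes \cite{Gab}. Cohomology with constant coefficients is \'etale cohomology. A \emph{resolution} is a projective birational morphism from a regular scheme.

\begin{notation}
Let $(R,\fm,k)$ be a normal local domain of dimension $d\ge2$ with fraction field $K$. We write $U=\Spec R\setminus\{\fm\}$, so that $H^i(U,M)=H^{i+1}_\fm(M)$ for $i\ge1$ and every $R$-module $M$. Let $\omega^\bullet$ be the normalized dualizing complex. We realize the canonical module as a fractional ideal $\omega=R(K_R)\subset K$ with $K_R\geq0$, and we use the induced canonical divisors on birational models and separable covers. The ring $R$ is \emph{quasi-Gorenstein} if $\omega\simeq R$.
\end{notation}

By local duality, $H^d_\fm(M)$ is the Matlis dual of $\Hom(M,\omega)$ for every finitely generated $M$. As $\Hom(\omega,\omega)=R$, the map $H^d_\fm(\omega)\to H^0_\fm(\omega^\bullet)$ is an isomorphism. In particular $H^d_\fm(\omega)$ is an injective hull of $k$, and its socle is one-dimensional.

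If $K_R+\Delta$ is $\QQ$-Cartier, we write $a(D;\Delta)$ for the log discrepancy of a prime divisor $D$ on a normal birational model. The pair is \emph{klt} if all these numbers are positive. We say that $R$ is \emph{of klt type} if $(R,\Delta)$ is klt for some $\Delta\ge0$, and a scheme is of klt type if its local rings are. Positivity of log discrepancies is preserved by crepant pullback along a finite separable cover. Indeed, the different of a divisorial valuation with ramification index $e$ has exponent at least $e-1$, see \cite[2.41--2.43]{Kol13}.

We will use the following known results.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{CP}, see \cite[Proposition 2.14]{BMP})} Let $W$ be an integral scheme of dimension at most three, quasi-projective over an excellent ring, and let $T\subsetneq W$ be closed. There is a resolution of $W$ on which the preimage of $T$, and its union with the exceptional locus, are simple normal crossings divisors.
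\item \textup{(\cite[Theorem 1.1]{CR})} If $f\colon X'\to X$ is a projective birational morphism of excellent regular schemes, then $Rf_*\cO_{X'}=\cO_X$.
\item \textup{(\cite[Theorem 3.2]{BKR})} If $R$ is of klt type and of dimension $d\ge2$, then $H^{d-1}(X,\cO_X)=0$ for every resolution $X$ of $\Spec R$.
\end{enumerate}
\end{theorem}

By (1), (2) and duality, the higher direct images of $\cO_X$ and of $\omega_X$ on a threefold do not depend on the resolution.

\begin{definition}
A resolution $X\to\Spec R$ is \emph{good} if the reduced preimage $E$ of $\fm$ is a simple normal crossings divisor. We then write $V=X\setminus E$.
\end{definition}

\begin{lemma}\label{lem:UV}
Let $R$ be of klt type and of dimension three, and let $X$ be a good resolution. Then $H^i(U,\cO)=H^i(V,\cO)$ and $H^i(U,\FF_p)=H^i(V,\FF_p)$ for all $i$.
\end{lemma}

\begin{proof}
The local rings of $U$ have dimension at most two. By Theorem \ref{thm:known}(3), the derived pushforward of $\cO_V$ to $U$ is therefore $\cO_U$. This gives the first equality, and the Artin--Schreier sequence gives the second.
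\end{proof}

\subsection{The divisor of a splitting}
We recall a standard dictionary, for which we refer to \cite[\S 3]{Sch}. For $q=p^e>1$, let $T_q\colon K\to K$ be the extension of the trace map $F^e_*\omega\to\omega$. It satisfies $T_q(f^qx)=fT_q(x)$, and we normalize these maps so that $T_{qq'}=T_q\circ T_{q'}$. For $g\in K^\times$ put
\[
\varphi_g(x)=T_q(gx),\qquad \Delta_g=\frac{1}{q-1}\divi(g)-K_R.
\]
Then $\varphi_g(R)\subset R$ if and only if $\Delta_g\ge0$, and every nonzero element of $\Hom(F^e_*R,R)$ arises in this way. The same criterion holds on a normal birational model $X$, with $K_X$ in place of $K_R$. For a prime divisor $D\subset X$ we have
\begin{equation}\label{eq:disc}
a(D;\Delta_g)=1+\ord_D(K_X)-\frac{\ord_D(g)}{q-1}.
\end{equation}

\begin{definition}
A \emph{splitting of level $q$} is a map $\varphi=\varphi_g\colon R\to R$ with $\varphi(1)=1$. We call $\Delta_g$ its \emph{divisor}.
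\end{definition}

The ring $R$ is $F$-pure exactly when it has a splitting, and it then has splittings of all levels. The following lemma is well known, compare \cite[Theorem 3.3]{HW02}.

\begin{lemma}\label{lem:basic}
Let $\varphi_g$ be a splitting of $R$.
\begin{enumerate}
\item We have $a(D;\Delta_g)\ge0$ for every $D$.
\item Let $R'$ be a finite normal extension of $R$ which is \'etale in codimension one, or let $R'$ be the strict henselization of $R$. Then $g$ defines a splitting of $R'$, whose divisor is the pullback of $\Delta_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $t$ be a uniformizer at $D$. If $a(D;\Delta_g)<0$, then $\ord_D(g/t^q)\ge(q-1)\ord_D(K_X)$. Hence $\varphi_{g/t^q}=t^{-1}\varphi_g$ preserves $\cO_{X,D}$, contrary to $\varphi_g(1)=1$.

(2) The divisor $K_{R'}$ is the pullback of $K_R$, and the trace map of $R'$ extends $T_q$, since both are compatible with \'etale base change.
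\end{proof}

In dimension three, klt pairs also pull back to klt pairs along the extensions in (2). For the strict henselization, one sees this on a log resolution.

\begin{proposition}\label{prop:kltsplit}
Let $R$ be three-dimensional, $F$-pure and of klt type. Then $R$ has a splitting whose divisor $\Delta$ makes $(R,\Delta)$ klt.
\end{proposition}

\begin{proof}
Let $(R,\Gamma)$ be klt with $\Gamma\ge0$, and put $\Gamma'=\Gamma+\frac{1}{p^e-1}(K_R+\Gamma)\ge0$. For large $e$, a log resolution shows that $(R,\Gamma')$ is klt. Also $K_R+\Gamma'=\frac{p^e}{p^e-1}(K_R+\Gamma)$ then has Cartier index prime to $p$. So $\Gamma'=\Delta_h$ for some level $q$ and some $h\in K^\times$. If $\varphi_h(1)$ is a unit, we divide $\varphi_h$ by it and are done.

Suppose that $\varphi_h(1)\in\fm$. Choose a splitting $\varphi_{g_0}$ of level $q$. Then $\varphi_{g_0+h}(1)$ is a unit, so $\varphi_{g_1}$ is a splitting for some unit multiple $g_1$ of $g_0+h$. Fix a prime divisor $D$ on a birational model, and put $a_i=a(D;\Delta_{g_i})$. We have $a_0,a_1\ge0$ by Lemma \ref{lem:basic}. Since $\ord_D(h)\ge\min(\ord_Dg_0,\ord_Dg_1)$, formula \eqref{eq:disc} gives $\max(a_0,a_1)\ge a(D;\Gamma')>0$.

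The composite $\varphi_{g_0}\circ\varphi_{g_1}$ is the splitting of level $q^2$ defined by $g_0^qg_1$. Its log discrepancy at $D$ is $(qa_0+a_1)/(q+1)>0$.
\end{proof}

\subsection{The cyclic cover of a splitting}
A splitting equips the canonical module with a Frobenius action. We will realize this action inside the structure sheaf of a cover.

\begin{construction}[Frobenius on $\omega$]\label{con:s}
Let $\varphi=\varphi_g$ be a splitting of level $q$ with divisor $\Delta$. For $\eta\in\omega$ put $s(\eta)=g\eta^q$. For $\eta\neq0$ we have
\begin{equation}\label{eq:unit}
\divi(g\eta^{q-1})=(q-1)\bigl(K_R+\divi(\eta)+\Delta\bigr)\ge0,
\end{equation}
so $s(\eta)\in R\eta\subset\omega$. With $T=T_q$, the following identities hold for all $r\in R$:
\begin{equation}\label{eq:sT}
s(rx)=r^qs(x),\qquad T(r\,s(x))=\varphi(r)\,x.
\end{equation}
By functoriality they also hold on $H^i_\fm(\omega)$. The same identities hold on $R$ and on $H^i_\fm(R)$, with $s$ the $q$-th power Frobenius and $T=\varphi$.
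\end{construction}

\begin{construction}[The cyclic cover]\label{con:cover}
Suppose in addition that $R$ is strictly henselian, so that $\FF_q\subset R$, and that $\lfloor\Delta\rfloor=0$. Let $R^\sharp$ be the normalization of $R$ in the \'etale $K$-algebra
\[
K^\sharp=K[z]/(z^{q-1}-g),
\]
and let $U^\sharp\subset\Spec R^\sharp$ be the preimage of $U$. The ring $R^\sharp$ is a finite product of strictly henselian normal local domains. The group $G=\FF_q^\times$ acts on it by scaling $z$.

For a $W(\FF_q)[G]$-module $M$, let $M^{(1)}$ be the direct summand on which $G$ acts through the Teichm\"uller character. For $f\in K^\times$, the element $fz$ is integral over $R$ exactly when $\divi(f)+K_R+\Delta\ge0$. Since $\lfloor\Delta\rfloor=0$, we get
\[
(R^\sharp)^{(1)}=\omega\cdot z,\qquad (\eta z)^q=s(\eta)z.
\]
We write $\theta\colon R^\sharp\to\omega$ for the projection onto this summand.
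\end{construction}

The ring $R^\sharp$ need not be $F$-pure. We will only use the summand $(R^\sharp)^{(1)}$ and the next lemma.

\begin{lemma}\label{lem:theta}
Assume that $R$ has dimension three and that $(R,\Delta)$ is klt. Let $X^\sharp$ be a resolution of $\Spec R^\sharp$, and let $E^\sharp$ be the preimage of $\fm$. Then the map $H^3_\fm(R^\sharp)\to H^3_{E^\sharp}(X^\sharp,\cO)$ is injective on $H^3_\fm(R^\sharp)^{(1)}$.
\end{lemma}

\begin{proof}
Let $f\colon X^\sharp\to\Spec R$ be the structure map. We view $\theta$ as an element of $\omega_{R^\sharp}=\Hom_R(R^\sharp,\omega)$. It is given by $\theta(x)=(q-1)^{-1}\mathrm{Tr}_{K^\sharp/K}(x/z)$. As a rational section of $\omega_{X^\sharp}$, it therefore has divisor
\[
K_{X^\sharp}-\divi(z)=K_{X^\sharp}-f^*(K_R+\Delta).
\]
The coefficients of this divisor are integers. They exceed $-1$, because $(R,\Delta)$ is klt and $K^\sharp/K$ is separable. So $\theta$ is a regular section of $\omega_{X^\sharp}$.

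By Grothendieck duality, the composite $R^\sharp\xrightarrow{\theta}\omega\to\omega^\bullet[-3]$ now factors through $Rf_*\cO_{X^\sharp}$. Applying $H^3_\fm$, we see that the projection $H^3_\fm(R^\sharp)\to H^3_\fm(\omega)=H^0_\fm(\omega^\bullet)$ factors through $H^3_{E^\sharp}(X^\sharp,\cO)$.
\end{proof}

\section{Cohomology of the punctured spectrum I: duality}

In this section $R$ is a normal local domain of dimension three. We study cup products on $U$, first in coherent cohomology and then, using a splitting, in \'etale cohomology. Since $R$ and $\omega$ are Cohen--Macaulay on $U$, the modules $H^1(U,\cO)$ and $H^1(U,\omega)$ have finite length.

We begin with a form of Serre duality on $U$.

\begin{proposition}\label{prop:duality}
For every nonzero $a\in H^1(U,\cO)$ there is $b\in H^1(U,\omega)$ with $a\cup b\neq0$ in $H^2(U,\omega)$.
\end{proposition}

\begin{proof}
Let $0\to\cO_U\to\mathcal{V}\to\cO_U\to0$ be the extension classified by $a$. Up to sign, cup product with $a$ is the connecting map of
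\[
0\to\omega\to\mathcal{V}\otimes\omega\to\omega\to0.
\]
If it vanishes on $H^1(U,\omega)$, then $H^2(U,\omega)\to H^2(U,\mathcal{V}\otimes\omega)$ is injective. Choose a finitely generated submodule $M\subset H^0(U,\mathcal{V}\otimes\omega)$ which contains $\omega$ and restricts to $\mathcal{V}\otimes\omega$ on $U$. Then $H^3_\fm(\omega)\to H^3_\fm(M)$ is injective, so $\Hom(M,\omega)\to\Hom(\omega,\omega)$ is surjective by local duality. We obtain a retraction $\mathcal{V}\otimes\omega\to\omega$. This is the same as a retraction $\mathcal{V}\to\mathcal{H}om(\omega,\omega)=\cO_U$, and hence $a=0$.
\end{proof}

The passage to \'etale cohomology uses some semilinear algebra. Statements of this kind for $H^i_\fm(R)$ go back to \cite{HS}, and to \cite{Ma} for $F$-pure rings with arbitrary residue field.

\begin{lemma}\label{lem:linear}
Let $R$ be strictly henselian and let $\varphi$ be a splitting of level $q$. Let $N$ be an Artinian $R$-module with additive endomorphisms $s$ and $T$ satisfying \eqref{eq:sT}.
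\begin{enumerate}
\item The map $s$ is injective, and $N^{s=1}$ is killed by $\fm$. If the socle of $N$ is one-dimensional, then $\dim_{\FF_q}N^{s=1}\le1$.
\item If $N$ has finite length, then $\fm N=0$, we have $N=N^{s=1}\otimes_{\FF_q}k$, and $s-1$ is surjective on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $Ts=\mathrm{id}$. If $s(x)=x$ and $r\in\fm$, then $s^j(rx)=r^{q^j}x=0$ for large $j$, so $rx=0$. If $x\neq0$ is fixed and $\lambda\in k$, then $\lambda x$ is fixed exactly when $\lambda\in\FF_q$.

(2) As in (1), a power of $s$ kills $\fm N$, so $\fm N=0$. Let $N_j$ be the submodule generated by $s^j(N)$. By \eqref{eq:sT} and the surjectivity of $\varphi$, we have $T(N_{j+1})=N_j$. The decreasing sequence $(N_j)$ stabilizes, say $N_{j+1}=N_j$. Applying $T^j$ gives $N_1=N_0$.

Thus $s$ is a $q$-linear endomorphism of a finite-dimensional $k$-vector space, and its image spans. As $k$ is separably closed, there is a basis of fixed vectors \cite[\S 1]{Katz}. Finally, $\lambda\mapsto\lambda^q-\lambda$ is surjective on $k$.
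\end{proof}

\begin{proposition}\label{prop:untwisted}
Let $R$ be strictly henselian and $F$-pure.
\begin{enumerate}
\item We have $H^1(U,\FF_p)\otimes_{\FF_p}k=H^1(U,\cO)=H^2_\fm(R)$.
\item The group $H^2(U,\FF_p)$ has dimension at most one. If it is nonzero, then $R$ is quasi-Gorenstein and every splitting of $R$ has divisor zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $F-1$ is surjective on $H^0(U,\cO)=R$, as $R$ is strictly henselian. It is surjective on $H^1(U,\cO)$ by Lemma \ref{lem:linear}(2), applied to a splitting of level $p$. The Artin--Schreier sequence therefore gives $H^i(U,\FF_p)=H^i(U,\cO)^{F=1}$ for $i=1,2$. Now (1) follows from Lemma \ref{lem:linear}(2).

For (2), let $x\in H^3_\fm(R)$ be nonzero and fixed by $F$. Then $\fm x=0$ by Lemma \ref{lem:linear}(1). By local duality there is $\eta\in\omega=\Hom(R,\omega)$ with $\eta x\ne0$ in $H^3_\fm(\omega)$. Take any splitting $\varphi_g$, of level $q=p^e$ and with divisor $\Delta$, and put $u=g\eta^{q-1}\in R$. Since $s$ is injective on $H^3_\fm(\omega)$, we have
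\[
0\ne s(\eta x)=s(\eta)F^e(x)=u\eta x.
\]
So $u\notin\fm$. By \eqref{eq:unit}, the two effective divisors $K_R+\divi(\eta)$ and $\Delta$ both vanish. In particular $R$ is quasi-Gorenstein. Hence $H^3_\fm(R)$ has a one-dimensional socle, and Lemma \ref{lem:linear}(1) gives the bound on the dimension.
\end{proof}

For the rest of the section, $R$ is strictly henselian, and we fix a splitting of level $q$ whose divisor $\Delta$ makes $(R,\Delta)$ klt. In particular $\lfloor\Delta\rfloor=0$, and Construction \ref{con:cover} applies.

\begin{proposition}\label{prop:twisted}
The $\FF_q$-vector space $H^2(U^\sharp,\FF_q)^{(1)}$ has dimension at most one and injects into $H^2(U^\sharp,\cO)$. For every nonzero $\alpha\in H^1(U,\FF_p)$ there is $\beta\in H^1(U^\sharp,\FF_q)^{(1)}$ with $\alpha\cup\beta\neq0$.
\end{proposition}

\begin{proof}
The map $x\mapsto x^q-x$ on $\cO_{U^\sharp}$ is $\FF_q$-linear and $G$-equivariant. Under the identification $H^i(U^\sharp,\cO)^{(1)}=H^i(U,\omega)$ it induces $s-1$. This is surjective for $i=0$, because $R^\sharp$ is a product of strictly henselian rings, and for $i=1$ by Lemma \ref{lem:linear}(2). Hence
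\[
H^i(U^\sharp,\FF_q)^{(1)}=H^i(U,\omega)^{s=1}\qquad(i=1,2).
\]
The first assertion now follows from Lemma \ref{lem:linear}(1).

The image of $\alpha$ in $H^1(U,\cO)$ is nonzero by Proposition \ref{prop:untwisted}(1). By Proposition \ref{prop:duality} it has nonzero cup product with some element of $H^1(U,\omega)$. This module is generated by its $s$-fixed elements, so we may take that element to be fixed. The inclusion $\FF_q\subset\cO$ respects cup products, which finishes the proof.
\end{proof}

\begin{proposition}\label{prop:isotropic}
Let $X^\sharp$ be a resolution of $\Spec R^\sharp$, and let $V^\sharp\subset X^\sharp$ be the preimage of $U^\sharp$. Let $\alpha\in H^1(U,\FF_p)$ and $\beta\in H^1(U^\sharp,\FF_q)^{(1)}$. If the pullbacks of both classes to $V^\sharp$ extend to $X^\sharp$, then $\alpha\cup\beta=0$.
\end{proposition}

\begin{proof}
Let $\gamma\in H^2(U^\sharp,\cO)^{(1)}=H^3_\fm(R^\sharp)^{(1)}$ be the image of $\alpha\cup\beta$. Its pullback to $V^\sharp$ comes from $H^2(X^\sharp,\cO)$, so $\gamma$ maps to zero in $H^3_{E^\sharp}(X^\sharp,\cO)$. Then $\gamma=0$ by Lemma \ref{lem:theta}, and $\alpha\cup\beta=0$ by Proposition \ref{prop:twisted}.
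\end{proof}

\section{Cohomology of the punctured spectrum II: ramification}

To use Proposition \ref{prop:isotropic}, we need a criterion for a $\ZZ/p$-torsor to extend across the exceptional divisor. We prove one in this section and then deduce Theorem \ref{thm:B}.

\subsection{A uniform bound on wild ramification}
In this subsection $R$ is any normal local domain of dimension at least two, and $X$ is a good resolution. Let $E_1,\dots,E_r$ be the components of $E$. They are projective over $k$ and have positive dimension.

\begin{lemma}\label{lem:negative}
Let $\mathcal{V}$ be a vector bundle on $X$. There is a constant $c\ge0$ with the following property. If $D=\sum d_iE_i$ is effective and some coefficient exceeds $c$, then there is an index $i$ with $d_i>0$ such that
\[
H^0\bigl(E_i',\mathcal{V}(D)|_{E_i'}\bigr)=0
\]
for every finite \'etale morphism $E'_i\to E_i$. For $\mathcal{V}=\cO_X$ we may take $c=0$.
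\end{lemma}

\begin{proof}
Since $X$ is birational to the affine scheme $\Spec R$, every line bundle on $X$ has a nonzero section. So there is an effective divisor $A$ such that $H=-A$ is ample. After adding the divisor of a nonzero element of $\fm$, we may assume that each $E_i$ has coefficient $a_i>0$ in $A$. Choose $b\ge0$ such that $\mathcal{V}$ is a subbundle of a sum of copies of $\cO(bH)$, with $b=0$ if $\mathcal{V}=\cO_X$. Put $c=b\cdot\max_ia_i$.

Given $D$, let $t=\max_i d_i/a_i$, and let $i$ be an index attaining the maximum. Then $t>b$, and $tA-D$ is effective and does not contain $E_i$. The identity
\[
-D-bH=(tA-D)+(t-b)H
\]
shows that $-(D+bH)|_{E_i}$ is big. It stays big on each component of $E_i'$, so $\cO(D+bH)$ has no nonzero section on $E_i'$.
\end{proof}

\begin{theorem}\label{thm:bound}
There is an integer $N\ge1$ with the following property. Let $X'\to X$ be finite \'etale, and let $V'$ be the preimage of $V$. Then every class in $H^1(V',\ZZ/p)$ which lifts to $H^1(V',\ZZ/p^N)$ extends to $X'$.
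\end{theorem}

\begin{proof}
The sheaf $\Omega^1_X(\log E)$ of absolute logarithmic differentials is a vector bundle, because $X$ is regular and $F$-finite. Let $c$ be the constant of Lemma \ref{lem:negative} for this bundle, and choose $N$ with $p^{N-1}>c$. We denote pullbacks of divisors to $X'$ by primes. We use the sheaves $\Fil_{D'}$ of Witt vectors of length $N$, and the map $\partial$, from Appendix \ref{app}.

Let $\chi\in H^1(V',\ZZ/p^N)$. If $W\subset X'$ is an affine open subset, then $W\cap V'$ is affine. By Artin--Schreier--Witt theory, $\chi|_{W\cap V'}$ is represented by a Witt vector $w\in W_N(\cO(W\cap V'))$, which is unique modulo the image of $F-1$. For an effective divisor $D=\sum d_iE_i$, we say that $\chi$ is \emph{bounded by $D$} if, Zariski locally on $X'$, it has a representative in $\Fil_{D'}$. By quasi-compactness such a $D$ exists. Choose a minimal one.

We claim that all $d_i\le c$. If not, take $i$ as in Lemma \ref{lem:negative}. Since $d_i>0$, we have $\lfloor D'/p\rfloor\le D'-E_i'$. Two local representatives in $\Fil_{D'}$ differ by some $Fu-u$, and $u\in\Fil_{\lfloor D'/p\rfloor}$ by Lemma \ref{lem:witt}. Their images under $\partial$ therefore differ by $-\partial u$, which lies in $\Omega^1_{X'}(\log E')(D'-E_i')$. So the forms $\partial w$ glue to a global section of
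\[
\Omega^1_{X'}(\log E')(D')|_{E_i'}.
\]
This bundle is pulled back from $X$, so the section vanishes by the choice of $i$. Proposition \ref{prop:witt} now shows that locally $w=\widetilde w+Fu$, with $\widetilde w\in\Fil_{D'-E_i'}$ and $u\in\Fil_{\lfloor D'/p\rfloor}$. The Witt vector $\widetilde w+u$ also represents $\chi$. Hence $\chi$ is bounded by $D-E_i$, contrary to minimality. This proves the claim.

As $p^{N-1}>d_i$ for all $i$, the component $w_0$ of a local representative in $\Fil_{D'}$ has no poles. The reduction of $\chi$ modulo $p$ is locally the torsor $x^p-x=w_0$. So the normalization of $X'$ in this torsor is \'etale over $X'$, and it gives the desired extension.
\end{proof}

\begin{remark}
The section used in the proof is Kato's refined Swan conductor \cite{Kato}. Theorem \ref{thm:bound} implies that $\ZZ_p$-torsors on $V$ extend to $X$, which is in the spirit of Baudin's vanishing theorem for Witt canonical sheaves \cite{Bau}. For us it is essential that $N$ does not depend on $X'$.
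\end{remark}

\subsection{Towers of \'etale covers}
We now combine Theorem \ref{thm:bound} with duality.

\begin{proposition}\label{prop:tower}
Let $R$ be three-dimensional, strictly henselian, $F$-pure and of klt type, and let $X$ be a good resolution. There is a connected finite \'etale cover $X'\to X$ with $H^1(X',\FF_p)=0$.
\end{proposition}

\begin{proof}
Suppose not. Then there is an infinite tower of connected covers
\[
\cdots\to X_2\to X_1\to X_0=X,
\]
in which $X_{j+1}\to X_j$ is the torsor attached to a nonzero class $\alpha_j\in H^1(X_j,\FF_p)$.

Step 1: We set up the cyclic covers. By Proposition \ref{prop:kltsplit}, choose a splitting $\varphi_g$ of level $q$ with $(R,\Delta_g)$ klt. The ring $R_j=H^0(X_j,\cO)$ is the normalization of $R$ in the function field of $X_j$. It is a strictly henselian local domain, \'etale over $R$ in codimension one, and $X_j$ is a good resolution of it. By Lemma \ref{lem:basic}(2), the same $g$ defines a splitting of $R_j$ whose divisor is a klt boundary. Construction \ref{con:cover} gives schemes $U_j^\sharp\to U_j$, with $G$-equivariant transition maps.

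Let $X^\sharp$ be a resolution of the normalization of $X$ in $K^\sharp$, chosen so that each connected component is a good resolution of a local factor of $R^\sharp$. Then $X_j^\sharp=X_j\times_XX^\sharp$ is finite \'etale over $X^\sharp$ and is a resolution of $\Spec R_j^\sharp$. Let $N$ be an integer for which Theorem \ref{thm:bound} holds on every component of $X^\sharp$.

Step 2: We claim that all the transition maps
\[
H^2(U_j^\sharp,\FF_q)^{(1)}\to H^2(U_{j+1}^\sharp,\FF_q)^{(1)}
\]
are zero. Since $X_j$ is normal, $\alpha_j$ stays nonzero on the preimage of $U_j$. By Lemma \ref{lem:UV} we may regard it as a nonzero element of $H^1(U_j,\FF_p)$, whose pullback to $U_{j+1}$ vanishes. By Proposition \ref{prop:twisted} there is $\beta_j\in H^1(U_j^\sharp,\FF_q)^{(1)}$ with $\alpha_j\cup\beta_j\neq0$, and this product spans $H^2(U_j^\sharp,\FF_q)^{(1)}$. Its pullback vanishes because that of $\alpha_j$ does. This proves the claim.

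Step 3: We show that $\beta_0$ extends to $X^\sharp$. The obstruction to lifting a class in $H^1(U_j^\sharp,W_n(\FF_q))^{(1)}$ to $W_{n+1}(\FF_q)$-coefficients lies in $H^2(U_j^\sharp,\FF_q)^{(1)}$. By Step 2 it vanishes on $U_{j+1}^\sharp$. By induction, the pullback of $\beta_0$ to $U^\sharp_{N-1}$ lifts to $W_N(\FF_q)$-coefficients.

Now $W_N(\FF_q)$ is a free $\ZZ/p^N$-module. Applying Theorem \ref{thm:bound} to each coordinate, we see that the pullback of $\beta_0$ extends to $X^\sharp_{N-1}$. In other words, the normalization of $X^\sharp$ in the torsor $\beta_0$ becomes \'etale after the \'etale surjective base change $X^\sharp_{N-1}\to X^\sharp$. It is therefore \'etale, and $\beta_0$ extends to $X^\sharp$.

The class $\alpha_0$ also extends to $X^\sharp$, since it comes from $X$. Proposition \ref{prop:isotropic} gives $\alpha_0\cup\beta_0=0$, which contradicts the choice of $\beta_0$.
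\end{proof}

\subsection{Calculation of the local cohomology}
We can now prove the following more precise form of Theorem \ref{thm:B}.

\begin{theorem}\label{thm:local}
Let $R$ be a three-dimensional normal local domain which is $F$-pure and of klt type. Suppose that $R$ is not Cohen--Macaulay. Then $p=2$, the module $H^2_\fm(R)$ has length one, $R$ is quasi-Gorenstein and canonical, and every splitting of $R$ has divisor zero.
\end{theorem}

\begin{proof}
The hypotheses pass to the strict henselization and the conclusions descend from it, so we may assume that $R$ is strictly henselian. Since $R$ is normal and not Cohen--Macaulay, $H^2_\fm(R)\neq0$.

We first show that $A=H^1(U,\QQ_p/\ZZ_p)$ has finite exponent. Let $X'\to X$ be as in Proposition \ref{prop:tower}, of degree $m$, and let $V'$ be the preimage of $V$. Let $N$ be the integer of Theorem \ref{thm:bound} for $X$. Consider a surjection $\pi_1(U)\to\ZZ/p^n$. The map $\pi_1(V)\to\pi_1(U)$ is surjective, so the image of $\pi_1(V')$ is cyclic of order at least $p^n/m$. If $p^n\ge mp^N$, we obtain a surjection $\pi_1(V')\to\ZZ/p^N$. Its reduction modulo $p$ is nonzero and extends to $X'$ by Theorem \ref{thm:bound}. This is impossible, because $H^1(X',\FF_p)=0$. So $n$ is bounded.

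The sequence $0\to\FF_p\to\QQ_p/\ZZ_p\xrightarrow{p}\QQ_p/\ZZ_p\to0$ gives $A[p]=H^1(U,\FF_p)$ and an injection of $A/pA$ into $H^2(U,\FF_p)$. The group $A[p]$ is finite by Proposition \ref{prop:untwisted}(1). Hence $A$ is finite, and $A[p]$ and $A/pA$ have the same order. Using Proposition \ref{prop:untwisted}, we find
\[
1\le\operatorname{length}H^2_\fm(R)=\dim H^1(U,\FF_p)\le\dim H^2(U,\FF_p)\le1.
\]
So $H^2_\fm(R)$ has length one. By Proposition \ref{prop:untwisted}(2), $R$ is quasi-Gorenstein and all its splittings have divisor zero. A quasi-Gorenstein ring of klt type is canonical.

Finally, let $a$ generate $H^1(U,\cO)$. Since $\omega\simeq R$, Proposition \ref{prop:duality} gives
\begin{equation}\label{eq:square}
a\cup a\neq0\quad\text{in } H^2(U,\cO).
\end{equation}
On the other hand $2\,a\cup a=0$ by graded commutativity. Therefore $p=2$.
\end{proof}

\begin{corollary}\label{cor:pi1}
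Let $R$ be three-dimensional, strictly henselian, $F$-pure and of klt type. Let $S$ be a Sylow $p$-subgroup of a finite quotient of $\pi_1(U)$. Then $S$ is trivial if $p$ is odd, and has order at most $2$ if $p=2$.
\end{corollary}

\begin{proof}
We replace $R$ by its normalization in the \'etale cover of $U$ corresponding to $S$. This preserves the hypotheses, so we may assume that $S$ is a quotient of $\pi_1(U)$. Suppose that $S\neq1$. By Proposition \ref{prop:untwisted}(1) and Theorem \ref{thm:local}, we have $p=2$, and $H^1(U,\FF_2)$ has a unique nonzero element $\alpha$. Hence $S$ is cyclic. The Bockstein of $\alpha$ is $\alpha\cup\alpha$, which is nonzero by \eqref{eq:square}. So $\alpha$ does not lift to $\ZZ/4$, and $S$ has order $2$.
\end{proof}

\begin{example}\label{ex:four}
Theorem \ref{thm:B}(1) fails in dimension four for $p=3,5$. Over an algebraically closed field, let $B$ be the complete rational double point
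\[
z^2+x^3+y^4+x^2y^2=0\quad(p=3),\qquad z^2+x^3+y^5+xy^4=0\quad(p=5).
\]
In both cases $(xyz)^{p-1}$ occurs in the $(p-1)$-st power of the equation, so $B$ is $F$-pure by Fedder's criterion. By Artin \cite{Art}, the punctured spectrum of $B$ has a connected $\ZZ/p$-torsor. Let $B'$ be the normalization of $B$ in it, and let $R$ be the ring of invariants of the diagonal action on $B'\widehat\otimes B'$.

The ring $R$ is \'etale in codimension one over $B\widehat\otimes B$, which is $F$-pure, Gorenstein and canonical. So $R$ is $F$-pure and canonical. Its punctured spectrum has a nontrivial $\ZZ/p$-torsor, and the Artin--Schreier sequence shows that $H^2_\fm(R)\ne0$.
\end{example}

\section{Application to Grauert--Riemenschneider vanishing}

In this section we compute the cohomology of a resolution in the klt case, and then deduce Theorem \ref{thm:A} by Kawakami's reduction. We end with two further vanishing theorems.

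\subsection{Singularities of klt type}
When $R$ is Cohen--Macaulay, the following statement is contained in \cite{BKR}. We give a proof which also covers the remaining case.

\begin{proposition}\label{prop:klt}
Let $R$ be a three-dimensional normal local domain which is $F$-pure and of klt type, and let $X$ be a resolution. Then $H^i(X,\cO_X)=0$ for $i>0$, and
\[
H^0(X,\omega_X)=\omega,\qquad \operatorname{length}H^1(X,\omega_X)=\operatorname{length}H^2_\fm(R),\qquad H^i(X,\omega_X)=0\quad(i\ge2).
\]
\end{proposition}

\begin{proof}
We may assume that $X$ is good. Coherent cohomology on $X$ vanishes above degree two, and $H^2(X,\cO)=0$ by Theorem \ref{thm:known}(3).

Lemma \ref{lem:negative} for $\mathcal{V}=\cO_X$ shows, by induction on $D$, that $H^0(X,\cO(D)/\cO)=0$ for every effective $D$ supported on $E$. Passing to the colimit gives $H^1_E(X,\cO)=0$. By Lemma \ref{lem:UV}, the long exact sequence of cohomology with supports now reduces to
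\[
0\to H^1(X,\cO)\to H^2_\fm(R)\to H^2_E(X,\cO)\to0\qquad\text{and}\qquad H^3_\fm(R)\xrightarrow{\sim}H^3_E(X,\cO).
\]
If $R$ is Cohen--Macaulay, it follows that $H^1(X,\cO)=0$. If not, then by Theorem \ref{thm:local} the ring $R$ is quasi-Gorenstein and $H^2_\fm(R)$ has length one. By Proposition \ref{prop:duality}, a generator $a$ satisfies $a\cup a\ne0$ in $H^2(U,\cO)=H^2(V,\cO)$. Since $H^2(X,\cO)=0$, the class $a$ does not extend to $X$. So $H^1(X,\cO)=0$ in this case too.

Thus $H^i_\fm(R)\to H^i_E(X,\cO)$ is an isomorphism for $i=1,2,3$. The assertions about $\omega_X$ follow, since $H^{3-i}_E(X,\cO)$ is the Matlis dual of $H^i(X,\omega_X)$.
\end{proof}

\subsection{The general case}\label{sec:general}
We use the following result, which holds in every characteristic.

\begin{theorem}[{Kawakami, \cite[Lemma 3.1 and the proof of Theorem A]{Kaw}}]\label{thm:reduction}
Let $Y$ be an affine normal $F$-pure threefold over a perfect field. There is a projective birational morphism $\rho\colon Z\to Y$ from a normal variety, with reduced exceptional divisor $E_Z$, such that:
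\begin{enumerate}
\item $Z$ is of klt type;
\item $E_Z$ supports a $\rho$-ample $\QQ$-divisor;
\item the map $\cO_Z\to F_*\cO_Z((p-1)E_Z)$ splits;
\item $R^i\rho_*\omega_Z=0$ for all $i>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The variety $Z$ is a dlt modification of a sharply $F$-pure pair $(Y,B)$. It is obtained from a log resolution with an ample exceptional divisor \cite{KW} by running the relative minimal model program of \cite[Theorem 9]{Kol21}. That program builds on \cite{HaW} and has no restriction on $p$. As Kawakami points out, the hypothesis $p>5$ enters his argument only afterwards, when he treats the singularities of $Z$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $Y$ is affine. Take $\rho\colon Z\to Y$ as in Theorem \ref{thm:reduction}. Since the choice of resolution does not matter, we may assume that $\pi=\rho\circ\tau$ for a resolution $\tau\colon X\to Z$.

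Let $\Sigma\subset Z$ be the finite set of points at which $Z$ is not Cohen--Macaulay. The variety $Z$ is $F$-pure and of klt type. So Theorem \ref{thm:local} and Proposition \ref{prop:klt} give
\[
\tau_*\omega_X=\omega_Z,\qquad R^1\tau_*\omega_X\simeq\bigoplus_{Q\in\Sigma}k(Q),\qquad R^i\tau_*\omega_X=0\quad(i\ge2).
\]
By Theorem \ref{thm:reduction}(4) and the Leray spectral sequence, we obtain
\[
R^1\pi_*\omega_X\simeq\bigoplus_{Q\in\Sigma}\rho_*k(Q),\qquad R^i\pi_*\omega_X=0\quad(i\ge2).
\]
If $p$ is odd, then $\Sigma$ is empty by Theorem \ref{thm:local}. This proves (1).

Let $p=2$ and $Q\in\Sigma$. The splitting in Theorem \ref{thm:reduction}(3) has divisor at least $E_Z$, so $Q\notin E_Z$ by Theorem \ref{thm:local}. By Theorem \ref{thm:reduction}(2) and the negativity lemma, every curve contracted by $\rho$ lies in $E_Z$. Hence $\rho$ is an isomorphism over a neighbourhood of $P=\rho(Q)$, and $Y$ is of klt type but not Cohen--Macaulay at $P$.

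Conversely, let $P$ be any closed point at which $Y$ is of klt type but not Cohen--Macaulay. By Theorem \ref{thm:local} and Proposition \ref{prop:klt}, the stalk of $R^1\pi_*\omega_X$ at $P$ has length one, and $Y$ is quasi-Gorenstein and canonical at $P$. This proves (2).
\end{proof}

\subsection{Kodaira and Steenbrink vanishing}\label{sec:further}
Throughout this subsection we work over a perfect field of odd characteristic.

\begin{corollary}
Let $Y$ be a normal $F$-pure threefold of klt type.
\begin{enumerate}
\item For every $\QQ$-Cartier Weil divisor $D$, the sheaf $\cO_Y(D)$ is Cohen--Macaulay.
\item If $Y$ is projective and $\cO_Y\to F_*\cO_Y$ splits, then $H^i(Y,\cO_Y(-A))=0$ for all $i<3$ and every ample $\QQ$-Cartier Weil divisor $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $R$ be the local ring at a closed point. A splitting exhibits $R(D)$ as a direct summand of $F^e_*R(p^eD)$, so we may assume that the class of $D$ has order $n$ prime to $p$. The cyclic cover $\bigoplus_{i=0}^{n-1}R(iD)$ is then normal and \'etale over $R$ in codimension one. It is therefore $F$-pure and of klt type, hence Cohen--Macaulay by Theorem \ref{thm:local}. The same then holds for its direct summands.

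(2) The sheaf $\cO_Y(-A)$ is a direct summand of $F^e_*\cO_Y(-p^eA)$ for every $e$. Choose $r>0$ with $rA$ Cartier, and write $p^e=ar+b$ with $0\le b<r$. The finitely many sheaves $\cO_Y(-bA)$ are Cohen--Macaulay by (1). Serre duality and Serre vanishing then give $H^i(Y,\cO_Y(-bA)\otimes\cO_Y(-arA))=0$ for $i<3$ and large $a$.
\end{proof}

The next statement extends \cite[Theorem B]{Kaw} to $p=3,5$.

\begin{corollary}
Let $Y$ be a normal $F$-pure threefold and let $B$ be a reduced divisor on it. Let $\pi\colon X\to Y$ be a log resolution of $(Y,B)$ whose reduced exceptional divisor supports a $\pi$-ample divisor. Let $B_X$ be the sum of this exceptional divisor and $\pi_*^{-1}B$. Then
\[
R^j\pi_*\Omega^i_X(\log B_X)(-B_X)=0\qquad\text{for } i+j>3.
\]
\end{corollary}

\begin{proof}
For $i=3$ this is Theorem \ref{thm:A}, and for $j\geq3$ it holds for dimension reasons. It remains to treat $i=j=2$. By \cite[Proposition 3.2]{Kaw}, this case follows once the Cartier operator is injective on $R^1\pi_*\omega_X$ and surjective on $\pi_*\omega_X$. The first sheaf is zero. The second is locally $\rho_*\omega_Z$, with $Z$ as in Theorem \ref{thm:reduction}, and $F_*\omega_Z\to\omega_Z$ is split surjective because $Z$ is Frobenius split.
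\end{proof}

\appendix
\section{Poles of Witt vectors}\label{app}

The filtration below is due to Brylinski \cite{Bry}, and the results of this appendix belong to Kato's theory of the refined Swan conductor \cite{Kato}. We include proofs in the generality needed for Theorem \ref{thm:bound}.

Let $X$ be a regular $F$-finite scheme, let $E$ be a simple normal crossings divisor, and fix $n\geq1$. We consider Witt vectors $w=(w_0,\dots,w_{n-1})$ whose components are regular off $E$. The Frobenius $F$ raises each component to the $p$-th power. In this appendix, $V$ denotes the Verschiebung. For a component $C$ of $E$, put
\[
\nu_C(w)=\max_j\bigl(-p^{n-1-j}\ord_C(w_j)\bigr).
\]
The polynomials defining Witt addition and subtraction are weighted homogeneous, so $\nu_C(w\pm w')\le\max(\nu_C(w),\nu_C(w'))$. Also $\nu_C(Fw)=p\,\nu_C(w)$.

\begin{definition}
For an effective divisor $D=\sum d_CC$ supported on $E$, let $\Fil_D$ be the sheaf of groups on $X$ formed by the Witt vectors with $\nu_C(w)\le d_C$ for all $C$. We put
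\[
\partial w=\sum_{j=0}^{n-1}w_j^{p^{n-1-j}-1}\,dw_j.
\]
\end{definition}

The map $\partial$ is additive \cite{Ser}, and $\partial\circ F=0$.

\begin{lemma}\label{lem:witt}
We have $\partial(\Fil_D)\subset\Omega^1_X(\log E)(D)$. If $Fu-u\in\Fil_D$, then $u\in\Fil_{\lfloor D/p\rfloor}$.
\end{lemma}

\begin{proof}
The first assertion holds because $d$ maps $\cO(D_0)$ into $\Omega^1_X(\log E)(D_0)$ for every divisor $D_0$ supported on $E$. For the second, note that $\nu_C(u)>0$ implies $\nu_C(Fu-u)=p\,\nu_C(u)$.
\end{proof}

\begin{proposition}\label{prop:witt}
Let $C$ be a disjoint union of components of $E$ contained in the support of $D$. Let $w\in\Fil_D$, and suppose that $\partial w\in\Omega^1_X(\log E)(D-C)$. Then, Zariski locally on $X$, we have
\[
w\in\Fil_{D-C}+F(\Fil_{\lfloor D/p\rfloor}).
\]
\end{proposition}

\begin{proof}
We work in the local ring $B$ of a point of $C$. Let $t_1,\dots,t_r$ be local equations for the components of $E$, with $t_1$ defining $C$. Let $d_1\ge1$ and $d_2,\dots,d_r$ be the coefficients of $D$. Let $\kappa$ be the fraction field of $B/t_1$, and write $e_j=p^{n-1-j}$.

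We have $w=\sum_jV^j[w_j]$, and each term lies in $\Fil_D$. By Lemma \ref{lem:witt}, we may discard the terms that lie in $\Fil_{D-C}$. Let $J$ be the set of remaining indices, which we may assume nonempty. For $j\in J$ we have $w_j=t_1^{-c_j}b_j$, where $c_je_j=d_1$ and $b_j$ has a nonzero residue $\bar b_j\in\kappa$. Then
\[
\partial w=t_1^{-d_1}\sum_{j\in J}b_j^{e_j}\,(\dlog b_j-c_j\dlog t_1).
\]
By the residue sequence $0\to\Omega^1_\kappa\to\Omega^1_X(\log E)\otimes\kappa\to\kappa\to0$, the hypothesis gives
\[
\sum_{j\in J}c_j\bar b_j^{e_j}=0\qquad\text{and}\qquad\sum_{j\in J}\bar b_j^{e_j}\dlog\bar b_j=0.
\]

Let $j_0=\min J$. Since $c_j=p^{j-j_0}c_{j_0}$, the first relation shows that $p$ divides $c_{j_0}$, and hence every $c_j$. The Cartier operator of $\kappa$ sends $b^{p^m}\dlog b$ to $b^{p^{m-1}}\dlog b$ for $m\geq1$, and it kills $db$. Applying it $n-1-j_0$ times to the second relation gives $d\bar b_{j_0}=0$. So the term with index $j_0$ drops out of that relation. Repeating the argument, we get $d\bar b_j=0$ for all $j\in J$. Thus $\bar b_j=\bar a_j^{\,p}$ with $\bar a_j\in\kappa$.

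The ring $B/t_1$ is factorial, and $t_2,\dots,t_r$ are distinct primes in it. The element $\bar b_j$ has a pole of order at most $d_l/e_j$ along $t_l$, and no other poles. We can therefore lift $\bar a_j$ to an element
\[
a_j\in\prod_{l\ge2}t_l^{-\lfloor d_l/(pe_j)\rfloor}\cdot B.
\]
Put $u_j=t_1^{-c_j/p}a_j$ and $u=\sum_{j\in J}V^j[u_j]$. Then $u\in\Fil_{\lfloor D/p\rfloor}$, and
\[
w-Fu=\sum_{j\in J}V^j\bigl([w_j]-[u_j^p]\bigr)\in\Fil_D.
\]
The $m$-th component of $[w_j]-[u_j^p]$ is a homogeneous polynomial of degree $p^m$ in $w_j$ and $u_j^p$, and it is divisible by $w_j-u_j^p$. Both $w_j$ and $u_j^p$ have order $-c_j$ along $t_1$, while their difference has larger order. So this component has order greater than $-p^mc_j$. It follows that $\nu_C(w-Fu)<d_1$, that is, $w-Fu\in\Fil_{D-C}$.
\end{proof}

\end{document}
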